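# How fast can a solution of the Benjamin–Bona–Mahony equation decay at two times?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp two-time unique continuation theorem for the Benjamin–Bona–Mahony equation on the line. If a solution of energy $E$ decays like $e^{-\alpha x}$ as $x\to+\infty$ at two different times, with $\alpha>\max\{1,CE\}$, then it vanishes identically. The threshold $1$ is exact, and the linear dependence on $E$ is optimal. In particular, no nonzero finite-energy solution vanishes on the same half-line at two times. The proof builds a monotone frequency function from the exponentially weighted Hamiltonian of Capistrano-Filho, Gonzalez Martinez and Nascimento.

## 1. Introduction

We consider
$$u_t-u_{txx}+f(u)_x=0,\qquad (x,t)\in\mathbb R^2,\qquad f(u)=u+g(u),\tag{1.1}$$
where $g$ is a real polynomial divisible by $u^2$. The Benjamin–Bona–Mahony (BBM) equation [2] is the case $g(u)=u^2/2$.

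A *solution* is a real $u\in C(\mathbb R;H^1(\mathbb R))$ satisfying (1.1) in distributions. Equivalently, $u$ solves the ordinary differential equation $u_t=Lf(u)$ in $H^1$, where $L=-\partial_x(1-\partial_x^2)^{-1}$. The energy $E=\int(u^2+u_x^2)\,dx$ is conserved, so every real $H^1$ datum generates a unique global solution.

### The problem and previous results

Linares and Ponce [12] phrase the problem of unique continuation at infinity, for a single solution of a dispersive equation, as follows: *what is the strongest possible decay at two different times of a nontrivial solution?*

A nonzero solution of the KdV equation cannot vanish on a half-line at two times (Zhang [14]; Kenig, Ponce and Vega [11] for generalized KdV). The critical decay there is $e^{-cx^{3/2}}$ (Escauriaza, Kenig, Ponce and Vega [6]). For the Camassa–Holm equation it is $e^{-x}$ (Himonas, Misiołek, Ponce and Zhou [9]).

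For BBM the question has, to our knowledge, remained open. It was not even known whether a nonzero solution can be compactly supported at two times. Rosier and Zhang [13, §1] explain the obstacle. Uniqueness for the linearized equation comes from the poles of the dispersion relation at the frequencies $\pm i$. The nonlinearity has no reason to be perturbative there, so Bourgain's method [3] does not apply. The Camassa–Holm argument needs a flux of one sign, whereas $u+u^2/2$ changes sign.

Continuation results are known for fluxes of one sign [13, Theorem 4.1], [5], and for BBM at the level $u=-1$ or under sign conditions [10]. Results with polynomial weights are known for a fractional BBM equation with low dispersion [8].

The strongest result in this direction for BBM on the line is due to Capistrano-Filho, Gonzalez Martinez and Nascimento. In their proof of Rosier's conjecture on the torus, they show that a solution supported in a *fixed compact interval* during a *whole interval of time* is zero [4, Proposition 2.6].

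### Results

**Theorem 1.** *There is $c_f>0$, depending only on $f$, with the following property. Let $u$ be a solution of (1.1), let $t_1\ne t_2$, and let $\alpha,\beta>1$. Suppose that*
$$e^{\alpha x}u(t_1)\in H^1(\mathbb R),\qquad e^{\beta x}u(t_2)\in L^2(\mathbb R).\tag{1.2}$$
*If $E\le c_f\,\alpha$, then $u\equiv0$.*

By the symmetry $(x,t)\mapsto(-x,-t)$, the same holds for decay at $-\infty$. The following consequences need no restriction on the energy.

**Corollary 2.** *Let $u$ be a nonzero solution of (1.1).*

*(a) Suppose that $e^{\alpha x}u(0)\in H^1$ for all $\alpha>0$, for example that $u(0)$ vanishes on a right half-line. Then for every $t\neq0$ we have $e^{\beta x}u(t)\in H^1$ if $0\le\beta<1$, and $e^{\beta x}u(t)\notin L^2$ if $\beta>1$.*

*(b) The solution does not vanish on the same half-line at two different times, nor on a nonempty open subset of $\mathbb R^2$.*

Both restrictions on $\alpha$ in Theorem 1 are necessary.

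**Theorem 3.** *(a) If $E$ is small enough, depending only on $f$, and $e^xu(0)\in H^1$, then $e^xu(t)\in H^1$ for all $t\le0$.*

*(b) For BBM, let $\alpha_*(E)$ be the supremum of those $\alpha$ for which some nonzero solution of energy at most $E$ satisfies $e^{\alpha x}u\in H^1$ at two different times. There are absolute constants $c,C>0$ such that*
$$\alpha_*(E)=1\quad\text{for }0<E\le c,\qquad c(1+E)\le\alpha_*(E)\le C(1+E)\quad\text{for all }E>0.$$

By (a), decay $o(e^{-x})$ at two times does not force a solution to vanish, in contrast with [9]. We do not determine the best constant $c_f$, and we do not treat differences of two nonzero solutions.

### Method

The key idea of [4] is that the weighted Hamiltonian
$$N=2\int e^{2ax}\mathcal H(u)\,dx,\qquad \mathcal H(u)=\int_0^uf,\qquad a>1,$$
is monotone along compactly supported solutions, with a derivative that is a definite quadratic form in $f(u)$. In [4] the fixed support makes $N$ bounded and the orbit precompact in $L^2$. Neither property is available under (1.2): $N$ grows exponentially along the solitary waves of Section 6.

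We show instead that the quotient of a weighted energy by $N$ is monotone once $E/a$ is small (Section 4). This quotient is a frequency function, in the spirit of the logarithmic convexity arguments of [1, 7]. Its monotonicity rests on the identity of [4] and on a new weighted inequality (Section 3). The frequency function has only a finite amount to lose. The uncertainty principle, averaged over $a$, forces it to lose an infinite amount (Section 5).

**Notation.** The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R)$. The Fourier transform is unitary, and $\chi(D)$ is the multiplier with symbol $\chi(\xi)$. For $a\ge0$ let
$$X_a=\{v\in H^1:e^{ax}v\in H^1\},\qquad \|v\|_{X_a}=\|v\|_{H^1}+\|e^{ax}v\|_{H^1}.$$
Then $X_a\subset X_{a'}$ continuously for $a'\le a$, and multiplication is bounded from $X_a\times X_{a'}$ to $X_{a+a'}$.

## 2. From two times to all times

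**Lemma 4.** *If $0\le\theta<1$ and $u(0)\in X_\theta$, then $t\mapsto u(t)\in X_\theta$ and $t\mapsto g(u(t))\in X_{2\theta}$ are real analytic on $\mathbb R$.*

*Proof.* The operator $L$ is convolution with $\frac12\operatorname{sgn}(x)e^{-|x|}$, so it is bounded on $X_\theta$. Thus $u_t=Lf(u)$ is a polynomial differential equation in $X_\theta$, and its solutions are analytic in time (compare [13]). They are global, because $\|f(u)\|_{X_\theta}\le C(E)\|u\|_{X_\theta}$. Finally, $g$ is a continuous polynomial map from $X_\theta$ to $X_{2\theta}$. ∎

Define
$$Vv(x)=\int_x^\infty\cosh(y-x)\,v(y)\,dy .$$
For every $a>1$, this operator is bounded on $e^{-ax}L^2$ and on $e^{-ax}H^1$.

**Proposition 5.** *If (1.2) holds with $t_1\ne t_2$ and $\alpha,\beta>1$, then $u\in C^1(\mathbb R;X_\alpha)$ and $u_t=-Vf(u)$ for all $t$.*

*Proof.* Take $t_1=0$ and $t_2=T\ne0$. Fix $1<\gamma<\min\{\alpha,\beta,2\}$ and $\gamma/2<\theta<1$. Put
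$$\widetilde v(z)=\int e^{zx}v(x)\,dx,\qquad m(z)=\frac z{z^2-1},\qquad \Sigma=\{0<\operatorname{Re}z<\gamma\}.$$
Under this transform, $-L$ becomes multiplication by $m$ for $0<\operatorname{Re}z<1$, and $V$ becomes multiplication by $m$ for $\operatorname{Re}z>1$. By Lemma 4, the function
$$\phi(z,t)=e^{-tm(z)}\widetilde u(z,0)-m(z)\int_0^te^{-(t-\tau)m(z)}\,\widetilde{g(u)}(z,\tau)\,d\tau\tag{2.1}$$
is holomorphic in $\Sigma\setminus\{1\}$ and equals $\widetilde u(z,t)$ for $0<\operatorname{Re}z<\theta$. It satisfies
$$\phi_t=-m\,\big(\phi+\widetilde{g(u)}\big),\tag{2.2}$$
where $\widetilde{g(u)}$ is holomorphic in all of $\Sigma$.

*Step 1: the singularity at $z=1$ is removable.* Let $\Gamma$ be a small circle about $1$. Equation (2.2) is a linear equation in $C(\Gamma)$ with analytic forcing. Hence the functions
$$c_n(t)=\oint_\Gamma m(z)^{-n}\phi(z,t)\,dz,\qquad n\ge0,$$
are real analytic. Since $1/m=z-1/z$ is holomorphic near $1$, (2.2) gives $c_n'=-c_{n-1}$ for $n\ge1$.

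For $t=0$ and $t=T$, hypothesis (1.2) and the identity theorem show that $\phi(\cdot,t)=\widetilde u(\cdot,t)$ is holomorphic in $\Sigma$. Thus $c_n(0)=c_n(T)=0$, and therefore
$$\int_0^T(T-\tau)^{n-1}c_0(\tau)\,d\tau=0\qquad\text{for all }n\ge1 .$$
So $c_0$ vanishes between $0$ and $T$, and by analyticity on all of $\mathbb R$. By induction, every $c_n$ vanishes identically.

The function $1/m$ has a simple zero at $1$. Hence each $(z-1)^j$, $j\geq 0$, is a convergent power series in $1/m$ near $1$. Shrinking $\Gamma$ if necessary, we obtain $\oint_\Gamma(z-1)^j\phi\,dz=0$ for all $j\geq0$. Thus $\phi(\cdot,t)$ is holomorphic in $\Sigma$ for every $t$.

*Step 2: decay.* In $\Sigma$, the function $m$ is bounded outside $\Gamma$, and $\phi(\cdot,t)$ is bounded inside $\Gamma$. By (2.1) and Plancherel's theorem, the $L^2$ norms of $\phi(\cdot,t)$ on the vertical lines of $\Sigma$ are bounded. The Paley–Wiener theorem for a strip gives $e^{ax}u(t)\in L^2$ for $0<a<\gamma$, and $\widetilde u=\phi$ in $\Sigma$.

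Fix $a\in(1,\gamma)$. On the line $\operatorname{Re}z=a$, formulas (2.1) and (2.2) say that $u\in C^1(\mathbb R;e^{-ax}L^2)$ and
$$u_t=-V(\mu u),\qquad \mu=f(u)/u\in1+C(\mathbb R;H^1).$$
The linear problem $y_t=-V(\mu y)$, $y(0)=u(0)$, has a global $C^1$ solution in $e^{-ax}L^2\cap e^{-\alpha x}H^1$. It has only one solution in $e^{-ax}L^2$. Hence $y=u$, which proves the proposition. ∎

## 3. A weighted inequality

For $b,\omega>0$ put
$$\chi_{b,\omega}(\xi)=\frac{\xi^2+b^2-\omega^2}{\xi^2+b^2+\omega^2}.$$
Then $|\chi_{b,\omega}|\le1$. For $\omega\ge b$, the norm $\|\chi_{b,\omega}(D)U\|$ measures how far $U$ is from having only the frequencies $\pm\sqrt{\omega^2-b^2}$. We show that this defect controls all nonlinear terms, uniformly in $\omega$.

**Proposition 6.** *Let $0<a\le b\le2a$ and $\omega>0$. For every real $u\in X_a$ and every integer $n\ge3$,*
$$\Big|\int e^{2ax}u^n\,dx\Big|\le C_n\Big(\frac{\|u'\|}{\sqrt a}\Big)^{n-2}\big\|\chi_{b,\omega}(D)(e^{ax}u)\big\|^2,$$
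*where $C_n$ depends only on $n$.*

*Proof.* **Step 0: normalization.** Assume $u\ne0$. Rescaling $x$, we take $a=1$ and $1\le b\le2$. If $\omega<b$, then $\chi_{b,\omega}\ge\chi_{b,b}\ge0$, so we may assume $\omega\ge b$.

Put $U=e^xu$ and $\eta=\chi_{b,\omega}(D)U$. Both sides of the inequality change by the same factor when $u$ is multiplied by a constant, and also when $u$ is translated. We may therefore assume
$$\|u'\|=1,\qquad\|\eta\|=\omega^{-2}.$$
We must prove that $|\int e^{2x}u^n|\le C_n\omega^{-4}$. Below, $C$ denotes absolute constants.

Let $k=\sqrt{\omega^2-b^2}$ and $\sigma=\sqrt{\omega^2+b^2}\ge\sqrt2$. Note that $k\le\omega\le k+2$ and $1+k^2\ge\omega^2/4$. The function
$$h=U-\eta=2\omega^2(\sigma^2-\partial_x^2)^{-1}U\in H^3$$
satisfies
$$h''+k^2h=\psi,\qquad\psi:=-2\omega^2\eta,\qquad\|\psi\|=2.\tag{3.1}$$

Put $v=e^{-x}h$. Then $v=\kappa*u$ with $\kappa(x)=\omega^2\sigma^{-1}e^{-\sigma|x|-x}$, and
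$$\int\kappa=\frac{2\omega^2}{\sigma^2-1}\in[1,2],\qquad\int|\kappa'|=\frac{2\omega^2}\sigma\le2\omega,\qquad\int|x|^{1/2}\kappa\le C.$$
Since $|u(x)-u(y)|\le|x-y|^{1/2}$, it follows that $v\in H^2$ and
$$\|v'\|\le2,\qquad\|v''\|\le2\omega,\qquad|u|\le|v|+C.\tag{3.2}$$
Equation (3.1) reads $(1+k^2)v=-(v''+2v')-2\omega^2e^{-x}\eta$. With $w=|v''+2v'|/(1+k^2)$, this gives
$$|v|\le w+8e^{-x}|\eta|,\qquad\|w\|\le24/\omega.\tag{3.3}$$

**Step 1: a pointwise bound.** We claim that
$$\mathcal B(x):=\omega|h(x)|+|h'(x)|\le C(1+x_+)^{3/2},\qquad x_+=\max\{x,0\}.\tag{3.4}$$
By (3.2), (3.3) and the identity $h'=h+e^xv'$, we have $\|\mathcal B\|_{L^2(-\infty,0)}\le C$. So every unit interval in $(-\infty,0]$ contains a point where $\mathcal B\le C$.

By (3.1), the derivative of $e^{-ikx}(h'+ikh)$ is $e^{-ikx}\psi$. Hence $|h'+ikh|$ changes by at most $2|x-y|^{1/2}$ between $x$ and $y$. As $h$ is real,
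$$|h'|+k|h|\le C(1+x_+)^{1/2}.$$
Integrating the bound for $h'$ gives $|h|\le C(1+x_+)^{3/2}$. Since $\omega\le k+2$, (3.4) follows.

**Step 2: the case $n\ge4$.** We show that
$$\int e^{2x}\big(|v|^n+|u|^n\big)\,dx\le C_n\omega^{-4}\qquad(n\ge4).\tag{3.5}$$
For $v$ we consider three regions.

- On $x\geq0$, use $|v|\le C\omega^{-1}e^{-x}(1+x)^{3/2}$, which follows from (3.4).

- On $\{x<0,\ |v|<27\}$, (3.3) and (3.4) give
$$e^xv^2\le|h|w+8|v||\eta|\le C(\omega^{-1}w+|\eta|).$$
The right side has $L^2$ norm at most $C\omega^{-2}$, and $|v|^n\le27^{n-4}v^4$ on this set.

- If the compact set $\{|v|\ge27\}$ is nonempty, let $x_*$ be its largest point. Then $|v(x_*)|=27$, and $|v|\ge25$ on $[x_*,x_*+1]$ by (3.2). Taking $L^2$ norms over this interval in (3.3) gives $25\le24+8e^{-x_*}\omega^{-2}$, that is, $e^{x_*}\le8\omega^{-2}$. Therefore
$$\int_{-\infty}^{x_*}e^{2x}|v|^n\,dx\le\int_{-\infty}^{x_*}e^{2x}\big(27+2|x-x_*|^{1/2}\big)^n dx\le C_n\omega^{-4}.$$

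This proves the bound for $v$, and hence the bound for $u$ on the set where $|u|\le2|v|$. Where $|u|>2|v|$, we have $|u|\le C$ by (3.2), and also $|u|\le2|u-v|=2e^{-x}|\eta|$. There $e^{2x}|u|^n\le C_n\eta^2$. This proves (3.5).

**Step 3: the case $n=3$.** Here cancellation is needed. Since $u^3-v^3=e^{-x}\eta\,(u^2+uv+v^2)$, the Cauchy–Schwarz inequality and (3.5) give
$$\Big|\int e^{2x}(u^3-v^3)\Big|\le C\omega^{-4}.$$
It remains to bound $M=\int e^{2x}v^3=\int e^{-x}h^3$. First we show that
$$\int e^{-2x}\mathcal B^4\le C,\qquad\int e^{-x}\mathcal B^3\le C.\tag{3.6}$$
On $x\geq0$, both bounds follow from (3.4). On $x<0$, the function $e^xv'=h'-h$ is bounded by $C$, so
$$e^{-2x}\mathcal B^4\le C\big(\omega^4e^{2x}v^4+(v')^2\big).$$
The first bound now follows from (3.5) and (3.2). The second follows by Hölder's inequality, because $e^{-x}\mathcal B^3=(e^{-2x}\mathcal B^4)^{3/4}e^{x/2}$.

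By (3.1) and (3.6), the functions $e^{-x}h^3$, $e^{-x}h^2h'$ and $e^{-x}(h')^3$ belong to $W^{1,1}(\mathbb R)$. Integration by parts therefore gives
$$\int e^{-x}h^2\psi=\big(k^2+\tfrac13\big)M-2\int e^{-x}h(h')^2,$$
$$\int e^{-x}(h')^2\psi=\tfrac13\int e^{-x}(h')^3+k^2\int e^{-x}h(h')^2.$$
Eliminating the mixed integral, we obtain
$$k^2\big(k^2+\tfrac13\big)M=\int e^{-x}\big(k^2h^2+2(h')^2\big)\psi-\tfrac23\int e^{-x}(h')^3 .$$
By (3.6) and $\|\psi\|=2$, the right side is at most $C$ in absolute value. Also $|M|\le C$ by (3.6). Hence $|M|\le C(1+k^4)^{-1}\le C\omega^{-4}$. ∎

## 4. A monotone frequency function

Let $u\not\equiv0$ be as in Proposition 5. We use the reversed time $s=-t$, and a dot denotes $\partial_s$. For $1<a\le\alpha$ set
$$U=e^{ax}u,\qquad G=e^{ax}g(u),\qquad\Phi=U+G,$$
$$b=a+1,\qquad A=a-1-\partial_x,\qquad B=a+1-\partial_x .$$
The operators $A,B:H^1\to L^2$ are invertible, and the equation $\dot u=Vf(u)$ becomes
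$$\dot U=\tfrac12\big(A^{-1}+B^{-1}\big)\Phi.\tag{4.1}$$
We will use repeatedly that, for real $y\in H^1$ and $c\in\mathbb R$,
$$\langle(c\pm\partial_x)y,y\rangle=c\|y\|^2,\qquad\|(c\pm\partial_x)y\|^2=c^2\|y\|^2+\|y'\|^2.$$

Define
$$N=2\int e^{2ax}\mathcal H(u)\,dx,\qquad K=\|AU\|^2,\qquad p=B^{-1}\Phi .$$
Both $N$ and $K$ are continuous polynomials on $X_a$, so they are $C^1$ in $s$.

**Lemma 7.** *We have*
$$\dot N=(a-1)\|A^{-1}\Phi\|^2+(a+1)\|p\|^2,\qquad\dot K=2aN-4a\langle U,p\rangle.\tag{4.2}$$

The first identity is the weighted Hamiltonian identity of [4, Lemma 2.4], in factored form.

*Proof.* The first identity follows from $\dot N=2\langle\Phi,\dot U\rangle$ and (4.1). For the second, use $A=B-2$ and $A^*=2a-B$:
$$\dot K=2\langle AU,\Phi-p\rangle=2\langle aU-U_x,\Phi\rangle-4a\langle U,p\rangle .$$
Finally, $\langle aU-U_x,\Phi\rangle=-\int e^{2ax}\partial_x\mathcal H(u)\,dx=aN$. ∎

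In the rest of this section, constants depend only on $f$. Assume that
$$\varepsilon:=\sqrt{E/a}\le\varepsilon_0,$$
where $\varepsilon_0\in(0,1]$ will be chosen small, depending only on $f$.

For $\omega>0$ write $\delta=\|\chi_{b,\omega}(D)U\|$, so that $\delta\le\|U\|$. By Proposition 6, $\int e^{2ax}P(u)\,dx=O(\varepsilon\delta^2)$ for each fixed polynomial $P$ divisible by $u^3$. The bound improves to $O(\varepsilon^2\delta^2)$ if $u^4$ divides $P$. In particular, for every $\omega>0$,
$$\|U\|^2=N+O(\varepsilon\delta^2),\qquad\langle\Phi,U\rangle=N+O(\varepsilon\delta^2),\qquad\|G\|\le C\varepsilon\delta.\tag{4.3}$$
For small $\varepsilon_0$ it follows that
$$\tfrac12\|U\|^2\le N\le2\|U\|^2,\tag{4.4}$$
even though the density $\mathcal H(u)$ may change sign. Since the energy is conserved, $U\ne0$ at all times. We can therefore define the frequency function $q$, and fix $\omega$, by
$$q=\frac KN,\qquad\omega=\sqrt{q+4a}.$$
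We also set
$$\rho=\omega p-\omega^{-1}B^*U,\qquad r=\frac{\|\rho\|}{\sqrt N},\qquad\ell_a(q)=\frac1{2a}\Big(\frac{a-1}q+\frac{a+1}{q+4a}\Big).$$

**Proposition 8.** *If $\varepsilon_0$ is small enough, then at all times*
$$\delta\le\|\rho\|,\qquad\dot q\le-r^2,\qquad\Big|\frac{\dot K}{2aK}-\ell_a(q)\Big|\le\frac{Cr}q.\tag{4.5}$$

*Proof.* **First inequality.** We have $\omega B\rho=\omega^2(U+G)-(b^2-\partial_x^2)U$. In Fourier variables,
$$(\xi^2+b^2-\omega^2)\widehat U=\omega^2\widehat G-\omega(b-i\xi)\widehat\rho .$$
Dividing by $\xi^2+b^2+\omega^2$ gives
$$\delta\le\|G\|+\tfrac12\|\rho\|\le C\varepsilon\delta+\tfrac12\|\rho\|.$$
Hence $\delta\le\|\rho\|$ for small $\varepsilon_0$.

**Second inequality.** Since $U=Bp-G$, we have $\langle U,p\rangle=(a+1)\|p\|^2-\langle G,p\rangle$. Thus (4.2) yields
$$-N\dot q=q\dot N-\dot K=(a-1)\,q\|A^{-1}\Phi\|^2+(a+1)\,\omega^2\|p\|^2-2aN-4a\langle G,p\rangle.\tag{4.6}$$
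We estimate the terms in turn. Because $\|A^*U\|^2=K=qN$,
$$q\|A^{-1}\Phi\|^2\ge2\langle A^{-1}\Phi,A^*U\rangle-q^{-1}\|A^*U\|^2=2\langle\Phi,U\rangle-N\ge N-C\varepsilon\delta^2 .$$

Next, $\|B^*U\|^2=K+4a\|U\|^2=\omega^2N+O(a\varepsilon\delta^2)$, and $\omega^2\ge4a$. Expanding $\|\rho\|^2$ gives
$$\omega^2\|p\|^2=\|\rho\|^2+2\langle\Phi,U\rangle-\omega^{-2}\|B^*U\|^2\ge\|\rho\|^2+N-C\varepsilon\delta^2 .$$

Finally, $B^*U=e^{ax}((2a+1)u+u_x)$, so
$$\langle G,B^*U\rangle=\int e^{2ax}\Big((2a+1)\,u\,g(u)-2a\int_0^ug\Big)dx=O(a\varepsilon\delta^2).$$
Since $p=\omega^{-1}\rho+\omega^{-2}B^*U$, it follows that $|\langle G,p\rangle|\le C\varepsilon\delta(\|\rho\|+\delta)$.

Insert these three bounds in (4.6). The multiples of $N$ cancel exactly, and $\delta\le\|\rho\|$ gives
$$-N\dot q\ge(a+1-Ca\varepsilon)\|\rho\|^2\ge\|\rho\|^2$$
for small $\varepsilon_0$.

**Third inequality.** By (4.3) and $\delta^2\le\|U\|\|\rho\|$,
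$$\langle U,p\rangle=\omega^{-1}\langle U,\rho\rangle+b\,\omega^{-2}\|U\|^2=b\,\omega^{-2}N+O(\|U\|\|\rho\|).$$
Hence, by (4.2) and (4.4),
$$\frac{\dot K}{2aK}=\frac1q\Big(1-\frac{2(a+1)}{q+4a}+O(r)\Big)=\ell_a(q)+O(r/q).\qquad∎$$

## 5. Proof of Theorem 1 and Corollary 2

Take $c_f=\varepsilon_0^2/2$, and suppose that $u\not\equiv0$ satisfies the hypotheses of Theorem 1. Let $I=[(1+\alpha)/2,\alpha]$. Every $a\in I$ satisfies $a>1$ and $E\le\varepsilon_0^2a$, so Section 4 applies.

We now write $q_a(s)$ and $r_a(s)$; both are continuous in $(a,s)$. In this section, constants may depend on $u$ and $\alpha$, but not on $a\in I$ or $s\ge0$. By (4.4) and (4.5),
$$\tfrac12(a-1)^2\le q_a(s)\le q_a(0)\le C,\qquad\int_0^\infty r_a(s)^2\,ds\le C,\qquad\frac\delta{\|U\|}\le\sqrt2\,r_a.\tag{5.1}$$
Moreover, $q_a(s)$ decreases to a limit $q_a^\infty$ as $s\to\infty$. We will contradict the integral bound in (5.1).

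**Step 1: $q_a^\infty\ge(a-1)^2$.** Note that $\omega^2-b^2=q-(a-1)^2$. If $q_a^\infty<(a-1)^2$, then for large $s$ the symbol $\chi_{b,\omega}$ has a positive lower bound independent of $s$ and $\xi$. So does $r_a(s)$, contrary to (5.1).

We can therefore define $k=k_a(s)\ge0$ by
$$q_a(s)=(a-1)^2+k^2,\qquad\text{so that}\qquad\chi_{b,\omega}(\xi)=\frac{\xi^2-k^2}{\xi^2+k^2+2b^2}.$$

**Step 2: $k$ stays away from zero.** Let
$$F(a,s)=\log\int e^{2ax}u^2\,dx=\log\|U\|^2 .$$
By (4.4) and (5.1), $F=\log K+O(1)$ and $\int_0^sr_a\le C\sqrt s$. Integrating the third inequality in (4.5), we get
$$|F(a,s)|\le C(1+s),\qquad\lim_{s\to\infty}\frac{F(a,s)}{2as}=\ell_a(q_a^\infty).\tag{5.2}$$
Hölder's inequality and $\|u\|^2\le E$ give
$$F(a,s)\le\frac a\alpha F(\alpha,s)+\Big(1-\frac a\alpha\Big)\log E.$$
The function $\ell_a$ is decreasing, and $\ell_a((a-1)^2)=1/(a^2-1)$. Therefore (5.2) and Step 1 yield
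$$\ell_a(q_a^\infty)\le\ell_\alpha(q_\alpha^\infty)\le\frac1{\alpha^2-1}.$$

Fix a compact interval $J$ of positive length in the interior of $I$. For $a\in J$, the value $\ell_a((a-1)^2)=1/(a^2-1)$ exceeds $1/(\alpha^2-1)$ by at least a fixed positive amount. By uniform continuity of $(a,q)\mapsto\ell_a(q)$ on compact sets, $q_a^\infty-(a-1)^2$ has a positive lower bound on $J$. Hence there are constants $k_0,k_1$ such that
$$0<k_0\le k_a(s)\le k_1\qquad(a\in J,\ s\ge0).\tag{5.3}$$

**Step 3: the uncertainty principle.** Let $a\in J$ and $s\geq0$. By (5.3),
$$|\chi_{b,\omega}(\xi)|\ge c\min\big\{1,\big||\xi|-k\big|\big\}.$$
Fix a real $\zeta_0\in C_c^\infty(-k_0,k_0)$ with $\zeta_0(\xi)=\xi$ near $0$, and put $\zeta(\xi)=\zeta_0(\xi-k)+\zeta_0(\xi+k)$. Then
$$|\zeta|\le C|\chi_{b,\omega}|,\qquad1\le\zeta'+C|\chi_{b,\omega}|.$$

Since $0<a<\alpha$, the probability measure $U^2dx/\|U\|^2$ has moments of all orders. Let $x_0$ be its mean. Its variance is $\frac14\partial_a^2F$. With $W=U(\cdot+x_0)$, an integration by parts in $\xi$ gives
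$$\|U\|^2\le\int\zeta'|\widehat W|^2d\xi+C\delta\|U\|\le2\|\zeta\widehat W\|\,\|\partial_\xi\widehat W\|+C\delta\|U\|\le C\delta\big(\|(x-x_0)U\|+\|U\|\big).$$
Dividing by $\|U\|^2$ and using (5.1), we obtain
$$1\le C\,r_a(s)\,\big(1+\partial_a^2F(a,s)\big)^{1/2}\qquad(a\in J,\ s\ge0).\tag{5.4}$$

**Step 4: averaging over $a$.** The function $F(\cdot,s)$ is convex on $I$, and $|F|\le C(1+s)$ there. Since $J$ lies in the interior of $I$, we have $|\partial_aF|\le C(1+s)$ on $J$. Consequently
$$\int_J\partial_a^2F(a,s)\,da\le C(1+s).$$
Integrate (5.4) over $J$ and apply the Cauchy–Schwarz inequality. This gives
$$\int_Jr_a(s)^2\,da\ge\frac c{1+s}\qquad(s\ge0).$$
Thus $\int_J\int_0^\infty r_a(s)^2\,ds\,da=\infty$, contradicting (5.1). Theorem 1 is proved. ∎

*Proof of Corollary 2.* Part (a) follows from Lemma 4 and from Theorem 1 with $\alpha>\max\{1,E/c_f\}$. The statement about half-lines follows from (a), time translation and reflection.

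Suppose finally that $u$ vanishes on an open rectangle centred at $(x_0,t_0)$. Equation (1.1) is local, so for $t$ near $t_0$ both $u\mathbf 1_{x<x_0}$ and $u\mathbf 1_{x>x_0}$ are $H^1$ solutions. Each extends to a global solution that vanishes on a half-line at two times. Hence both are zero, so $u(t_0)=0$ and $u\equiv0$, a contradiction. ∎

## 6. Sharpness: proof of Theorem 3

**(a)** Since $\|u\|_\infty^2\le E$, we may take $E$ so small that $|g(u)|\le|u|/2$ everywhere. Then $\frac12u^2\le2\mathcal H(u)\le\frac32u^2$.

Let $0<a<1$. By Lemma 4, $u\in C^1(\mathbb R;X_a)$. With the notation of Section 4, $A$ and $B$ are still invertible. Conjugating $\dot u=-Lf(u)$ by $e^{ax}$ gives (4.1) again, so the identities (4.2) hold.

Now the term containing $A^{-1}$ is nonpositive, because $a<1$. Since $\|p\|\le\|\Phi\|\le\frac32\|U\|$ and $\|U\|^2\le2N$, we get
$$\dot N\le CN,\qquad\dot K\le CN,$$
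with $C$ independent of $a$. Hence, for $t\le0$,
$$\|e^{ax}u(t)\|_{H^1}^2\le2N+K\le Ce^{C|t|}\|u(0)\|_{X_1}^2 .$$
Letting $a\uparrow1$ and using Fatou's lemma gives $e^xu(t)\in H^1$.

**(b)** Part (a) and Theorem 1 give
$$1\le\alpha_*(E)\le\max\{1,E/c_f\}\qquad\text{for all }E>0.$$
It remains to prove the lower bound for large $E$. For $\lambda>1$, BBM has the classical negative solitary wave
$$u(x,t)=-\frac{3\lambda^2}{\lambda^2-1}\operatorname{sech}^2\!\Big(\frac\lambda2\Big(x+\frac t{\lambda^2-1}\Big)\Big).$$
It belongs to $X_\alpha$ at all times for every $0\le\alpha<\lambda$. Its energy is
$$\frac{24\,\lambda^3(\lambda^2+5)}{5(\lambda^2-1)^2}\sim\frac{24}5\lambda\qquad(\lambda\to\infty).$$
Therefore $\liminf_{E\to\infty}\alpha_*(E)/E\ge5/24$, which completes the proof. ∎

## References

1. S. Agmon and L. Nirenberg, *Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space*, Comm. Pure Appl. Math. 20 (1967), 207–229.
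2. T. B. Benjamin, J. L. Bona and J. J. Mahony, *Model equations for long waves in nonlinear dispersive systems*, Philos. Trans. Roy. Soc. London Ser. A 272 (1972), 47–78.
3. J. Bourgain, *On the compactness of the support of solutions of dispersive equations*, Internat. Math. Res. Notices 1997, no. 9, 437–447.
4. R. de A. Capistrano-Filho, V. H. Gonzalez Martinez and A. C. do Nascimento, *Unique continuation for the periodic Benjamin–Bona–Mahony equation*, arXiv:2609.36204 (2026).
5. P. L. da Silva and I. L. Freire, *A geometrical demonstration for continuation of solutions of the generalised BBM equation*, Monatsh. Math. 194 (2021), 495–502.
6. L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, *On uniqueness properties of solutions of the k-generalized KdV equations*, J. Funct. Anal. 244 (2007), 504–535.
7. L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, *Hardy's uncertainty principle, convexity and Schrödinger evolutions*, J. Eur. Math. Soc. 10 (2008), 883–907.
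8. G. Fonseca, O. Riaño and G. Rodríguez-Blanco, *On the persistence properties for the fractionary BBM equation with low dispersion in weighted Sobolev spaces*, arXiv:2405.19613 (2024).
9. A. A. Himonas, G. Misiołek, G. Ponce and Y. Zhou, *Persistence properties and unique continuation of solutions of the Camassa–Holm equation*, Comm. Math. Phys. 271 (2007), 511–522.
10. C. Hong and G. Ponce, *On special properties of solutions to the Benjamin–Bona–Mahony equation*, J. Differential Equations 393 (2024), 321–342.
11. C. E. Kenig, G. Ponce and L. Vega, *On the support of solutions to the generalized KdV equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 19 (2002), 191–208.
12. F. Linares and G. Ponce, *On unique continuation for non-local dispersive models*, arXiv:2112.04443 (2021).
13. L. Rosier and B.-Y. Zhang, *Unique continuation property and control for the Benjamin–Bona–Mahony equation on a periodic domain*, J. Differential Equations 254 (2013), 141–178.
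14. B.-Y. Zhang, *Unique continuation for the Korteweg–de Vries equation*, SIAM J. Math. Anal. 23 (1992), 55–71.
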